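\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cZ{\mathcal{Z}}
\def\Gal{\mathrm{Gal}}

\begin{document}

\title[$S$-integral preperiodic points beyond the Fatou set]{Finiteness of $S$-integral preperiodic points beyond the Fatou set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ih conjectured that a rational map over a number field has only finitely many preperiodic points which are $S$-integral relative to a non-preperiodic point $\alpha$. Petsche proved this when $\alpha$ is in the Fatou set at every place. We prove it for a class of points in Julia sets, coming from critical orbits attached to indifferent cycles. For $z^d+c$ and $\alpha=0$, the new cases are dense in the boundary of the Mandelbrot set. In this family we also obtain a uniform bound which does not depend on the number of places of bad reduction, and we prove the analogous conjecture of Benedetto and Ih at parabolic and Siegel parameters. The main ingredient is a lower bound, polynomial in the length of the orbit, for the distance from a preperiodic point to the critical point.
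\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
Fix a number field $K$ and a finite set $S$ of its places which contains the archimedean ones. A point $\beta\in\P^1(\overline K)$ is \emph{$S$-integral relative to} $\alpha\in\P^1(\overline K)$ if every place of $\overline K$ at which $\alpha$ and $\beta$ have the same reduction lies over $S$. For $f\in K(z)$, let $\cP_{f,S}(\alpha)$ be the set of $f$-preperiodic points with this property.

\begin{conjecture}[Ih]\label{conj:Ih}
If $\deg f\ge2$ and $\alpha\in\P^1(\overline K)$ is not preperiodic, then $\cP_{f,S}(\alpha)$ is finite.
\end{conjecture}

This is known for power maps and Latt\`es maps by Baker, Ih and Rumely \cite{BIR}, and for Chebyshev maps by Ih and Tucker \cite{IT}. See \cite{Yap,PR1} for uniform versions, and \cite{JLS} for an analogue on abelian varieties over function fields. For general $f$, Petsche \cite{P} proved the conjecture when $\alpha$ is \emph{totally Fatou}, meaning that it lies in the Fatou set at every place. Young \cite{Y} made Petsche's theorem effective for polynomials. For $z^2+c$ and $\alpha=0$, with $c$ in a hyperbolic component of bounded period or well outside the Mandelbrot set, he gave a bound which depends on $c$ only through the number of places of bad reduction.

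The difficulty in the Julia set is the following. If $\beta$ has degree $N$, then a single conjugate at distance $e^{-\varepsilon N}$ from $\alpha$ affects the product formula to leading order. Equidistribution cannot see one conjugate, and for points of small height such conjugates do occur \cite{Au}. In \cite{BIR,IT} they are excluded by linear forms in logarithms, which require an algebraic group. In this paper we find a substitute, from complex dynamics, for maps with an indifferent cycle.

\subsection{Main results}
Recall that a \emph{polynomial-like map} is a proper holomorphic map $U'\to U$ of degree at least two between topological disks with $U'\Subset U$. A cycle is \emph{indifferent} if its multiplier has modulus one.

\begin{definition}
Let $f$ be a complex rational map. A point $\alpha\in\P^1(\C)$ is \emph{neutral} if some iterate of $f$ has a polynomial-like restriction with an indifferent cycle and a single critical point $\omega$, and $f^a(\alpha)=f^b(\omega)$ for some $a,b\ge0$.
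\end{definition}

Nothing is assumed about the other critical points of $f$. If the multiplier is not a root of unity, then $\alpha$ lies in the Julia set. By McMullen's universality theorem \cite{Mc2}, such restrictions occur densely in the bifurcation locus of any holomorphic family.

\begin{theorem}\label{thm:main}
Let $f\in K(z)$ have degree at least two, and let $\alpha\in\P^1(\overline K)$ be non-preperiodic. Suppose that at each place $v$ of $K(\alpha)$, either $\alpha$ is in the Fatou set, or $v$ is archimedean and $\alpha$ is neutral. Then $\cP_{f,S}(\alpha)$ is finite for every $S$.
\end{theorem}

Write $f_c(z)=z^d+c$ with $d\ge2$, and let $\cM_d$ be the Mandelbrot set of this family. Cycles of $f_c$ always mean cycles in the affine line.

\begin{corollary}\label{cor:main}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] Let $c\in\overline\Q$, with $0$ not preperiodic for $f_c$. Suppose that $f_{c'}$ has an indifferent cycle for each conjugate $c'$ of $c$ which lies in $\partial\cM_d$. Then Conjecture~\ref{conj:Ih} holds for $f_c$ and every $\alpha$ in the grand orbit of $0$.
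\item[(b)] The parameters in (a) for which $0$ is in the Julia set at every archimedean place are dense in $\partial\cM_d$.
\item[(c)] The polynomials over $\Q(i)$ having a non-preperiodic critical point in the complex Julia set for which Conjecture~\ref{conj:Ih} holds are Zariski dense in the moduli space of polynomials of degree $d$.
\end{enumerate}
\end{corollary}

For example, the conjecture holds for $z^2+(37+16i)/100$ and $\alpha=0$. This map has a fixed point of multiplier $(3+4i)/5$.

Our next result extends \cite[Theorem~1.4]{Y} to the closures of the hyperbolic components, and removes its dependence on the places of bad reduction. Here $h$ is the logarithmic Weil height and $\hat h_{f_c,v}(z)=\lim d^{-n}\log^+|f_c^n(z)|_v$.

\begin{theorem}\label{thm:uniform}
Let $c\in K$, with $0$ not preperiodic for $f_c$, and let $t\ge1$. Suppose that at each archimedean place $v$, either $f_c$ has an attracting or indifferent cycle of period at most $t$, or $\hat h_{f_c,v}(0)\ge e^{-t(h(c)+1)}$. Then
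$$|\cP_{f_c,S}(0)|\ll1,$$
where the implied constant depends only on $d$, $t$, $[K:\Q]$ and the rational primes below $S$.
\end{theorem}

A map is \emph{postcritically finite} (PCF) if all its critical points are preperiodic. Benedetto and Ih \cite{BI} conjectured that only finitely many PCF parameters of the family $f_c$ are $S$-integral relative to a given non-PCF parameter. They proved this when no conjugate of that parameter lies in $\partial\cM_d$; see also \cite{PR2}.

\begin{theorem}\label{thm:PCF}
If $c\in K$ is as in Corollary~\ref{cor:main}(a), then only finitely many $\gamma\in\overline K$ with $f_\gamma$ PCF are $S$-integral relative to $c$.
\end{theorem}

These theorems rest on estimates over $\C$ which need no arithmetic hypothesis on the multiplier. For a preperiodic point $\beta$, let $\ell(\beta)$ be the number of points in its forward orbit. Put
$$\Lambda_t(c)=\min\{|(f_c^t)'(\xi)|:\xi\in\C,\ f_c^t(\xi)=\xi\}.$$

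\begin{theorem}\label{thm:analytic}
There is a constant $C=C(d,t)$ such that, if $c\in\C$ satisfies $\Lambda_t(c)\le1$, then every preperiodic point $\beta\in\C$ of $f_c$ satisfies
$$|\beta|\ge\Lambda_t(c)^2\,(2\ell(\beta))^{-C}.$$
\end{theorem}

We do not prove Conjecture~\ref{conj:Ih} in general. The method says nothing about Julia points outside the critical grand orbits, or about parameters in $\partial\cM_d$ all of whose cycles are repelling.

\subsection{Proof strategy and outline of paper}
After the preliminaries of Section~\ref{sec:prelim}, we show in Section~\ref{sec:gap} that the repelling multipliers of a PCF map with $Q$ postcritical points stay at distance $\gg Q^{-6}$ from the unit circle. This quantifies the classical expansion of the orbifold metric. It may be compared with the Pommerenke--Levin--Yoccoz inequality \cite{Hu}, which gives no such gap near roots of unity.

It follows that an indifferent parameter is the centre of a disk of radius $Q^{-O(1)}$ on which the first $Q$ points of the critical orbit never collide. This disk contains attracting parameters, where distortion estimates in the manner of \cite[\S6.2]{Y} apply. In Section~\ref{sec:arch} we carry those estimates back to the centre with Harnack's inequality. The idea of studying indifferent parameters from inside a hyperbolic component goes back at least to Yoccoz \cite{Yo}.

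Section~\ref{sec:nonarch} treats the finite places. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, by inserting our estimates into the product formula argument of \cite{BIR,P,Y}. Theorems~\ref{thm:uniform} and~\ref{thm:PCF} are proved in Section~\ref{sec:uniform}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The absolute value $|\cdot|_v$ extends a standard absolute value of $\Q$, and has weight $n_v=[K_v:\Q_v]/[K:\Q]$ in the product formula. For each $v$ we fix an embedding $\overline K\subset\C_v$, and write $[x,y]_v$ for the chordal distance. Liouville's inequality states that $\log|x|_v\ge-[K:\Q]h(x)$ for $x\in K^\times$. The open disk with centre $a$ and radius $r$ is $D(a,r)$, and $\D=D(0,1)\subset\C$.

\subsection{Function theory}
We use Schottky's theorem: if a holomorphic function on a disk omits $0$ and $1$ and has modulus at most $a$ at the centre, then it is bounded in terms of $a$ on the concentric disk of half the radius. Also, if $F$ is holomorphic on $D(c_0,2r)$ with $0<|F|\le B$, then Harnack's inequality for $\log(B/|F|)$ gives
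\begin{equation}\label{eq:harnack}
|F(c_0)|\ge|F(c_1)|^3/B^2\qquad\text{whenever }|c_1-c_0|\le r.
\end{equation}

\subsection{Unicritical polynomials}\label{subsec:uni}
Put $x_j(c)=f_c^j(0)$. Let $R_v=\max\{1,|c|_v\}^{1/d}$ if $v$ is finite, and twice this if $v$ is archimedean. Every $z\in\C_v$ with bounded orbit satisfies $|z|_v\le R_v$. Since $z^d=f_c(z)-c$, it also satisfies
\begin{equation}\label{eq:size}
\begin{cases}
|z|_v^d=|c|_v&\text{if $v$ is finite and }|c|_v>1,\\
|z|_v^d\ge|c|_v/2&\text{if $v$ is archimedean and }|c|_v\ge16.
\end{cases}
\end{equation}

Now let $c\in\C$. If $|c|\le3$ and $|z|>3$, then $|f_c(z)|>2|z|$. Let $\cK_c$ be the filled Julia set and $G_c=\lim d^{-n}\log^+|f_c^n|$ its Green function. There is $\kappa=\kappa(d)>0$ such that
\begin{equation}\label{eq:holder}
G_c(z)\ll_d\operatorname{dist}(z,\cK_c)^\kappa\qquad\text{if }|c|\le16\text{ and }\operatorname{dist}(z,\cK_c)\le1.
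\end{equation}
Indeed, $\cK_c$ lies in $|z|\le8$. If $L$ bounds $|f_c'|$ on $|z|\le9$ and the distance is at most $L^{-n}$, then $|f_c^n(z)|\le9$, so $G_c(z)\ll d^{-n}$.

The following facts are standard \cite{CG,Mc1,Mi}. Parameters with a non-repelling cycle lie in $\cM_d\subset\{|c|\le2\}$. The immediate basin of an attracting cycle contains $0$. If there is an indifferent cycle whose multiplier is not a root of unity, then $0$ is in the Julia set and is not preperiodic. Parameters with an indifferent cycle form a dense subset of $\partial\cM_d$. PCF parameters are algebraic integers, and they accumulate only on $\partial\cM_d$.

\begin{lemma}\label{lem:move}
There are $C,\theta>0$, depending only on $d$ and $t$, with the following properties.
\begin{enumerate}
\item[(a)] $|\Lambda_t(c)-\Lambda_t(c')|\le C|c-c'|^\theta$ for $|c|,|c'|\le3$.
\item[(b)] If $|\lambda|,|\lambda'|\le1$ and $f_c^t$ has a fixed point of multiplier $\lambda$, then $f_{c'}^t$ has a fixed point of multiplier $\lambda'$ for some $c'$ with $|c'-c|\le C|\lambda'-\lambda|^\theta$. If $\lambda'$ is algebraic, so is $c'$.
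\end{enumerate}
\end{lemma}

\begin{proof}
Counting fixed points with multiplicity, set
\begin{equation}\label{eq:mult}
\Pi_t(c,\lambda)=\prod_{f_c^t(\xi)=\xi}\bigl(\lambda-(f_c^t)'(\xi)\bigr)\in\Z[c,\lambda].
\end{equation}
This is monic in $\lambda$. By \eqref{eq:size}, all the multipliers tend to infinity with $c$. Hence $\Pi_t(c,0)\to\infty$, and $\Pi_t(c,\lambda)/\Pi_t(c,0)\to1$ for each fixed $\lambda$. So $\Pi_t$ has positive degree in $c$, with constant leading coefficient.

A polynomial $P$ of degree $n$ with leading coefficient $a$ has a root within $|P(x)/a|^{1/n}$ of any $x$. Since $\Pi_t$ is Lipschitz on compact sets, this gives (a) when applied in the variable $\lambda$, and (b) when applied in the variable $c$.
\end{proof}

\subsection{Adelic measures}\label{subsec:adelic}
Let $\rho=(\rho_v)$ be an adelic measure with H\"older continuous potentials, in the sense of Favre and Rivera-Letelier \cite{FRL}. Its normalised Green functions are
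$$g_v(x,y)=-\log[x,y]_v+u_v(x)+u_v(y),\qquad\int g_v(x,\cdot)\,d\rho_v=0.$$
Here $u_v$ is continuous on the Berkovich projective line and vanishes for almost all $v$. At archimedean places, a disk of radius $\eta$ has mass $O(\eta^{\kappa_0})$ for some $\kappa_0>0$. The associated height $h_\rho$ differs from $h$ by a bounded function. If $\alpha\in\P^1(K)$ and $F\not\ni\alpha$ is the Galois orbit of $\beta$, the product formula gives
\begin{equation}\label{eq:global}
h_\rho(\alpha)+h_\rho(\beta)=\sum_vn_v\,\frac1{|F|}\sum_{y\in F}g_v(\alpha,y).
\end{equation}

\begin{theorem}[{\cite{FRL}}]\label{thm:FRL}
Let $F$ run over Galois orbits of points with $h_\rho=0$, with $|F|\to\infty$. At every place $v$, the uniform measure on $F$ converges weakly to $\rho_v$. If $v$ is archimedean, then for every Lipschitz function $\phi$ on the sphere,
$$\Bigl|\frac1{|F|}\sum_{y\in F}\phi(y)-\int\phi\,d\rho_v\Bigr|\ll_\rho\mathrm{Lip}(\phi)\sqrt{\frac{\log|F|}{|F|}}.$$
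\end{theorem}

We need two examples, both treated in \cite{FRL}. The equilibrium measures of $f$ give $h_\rho=\hat h_f$, the canonical height. Harmonic measure on $\partial\cM_d$ at the archimedean places, together with the Gauss point at the finite places, gives $h_\rho(c)=\hat h_{f_c}(c)$. This vanishes exactly at the PCF parameters.

\section{Multipliers of postcritically finite maps}\label{sec:gap}

We recall the orbifold of a complex PCF rational map $f$; see \cite[\S19 and Appendix~E]{Mi}. The weight $\nu(z)$ is the least common multiple of the local degrees of the iterates $f^k$ at the points of $f^{-k}(z)$. It equals $1$ off the postcritical set, and is infinite exactly on the superattracting cycles. All other cycles are repelling.

The orbifold is \emph{hyperbolic} if $\sum_z(1-1/\nu(z))>2$. In that case there is a Galois branched covering $\varpi:\D\to\{\nu<\infty\}$ with local degree $\nu(\varpi(u))$ at $u$. The quotient has hyperbolic area $2\pi(\sum_z(1-1/\nu(z))-2)$. Moreover, every germ of $\varpi^{-1}\circ f^{-t}\circ\varpi$ is unbranched, and extends to a holomorphic map $\psi:\D\to\D$ with $f^t\circ\varpi\circ\psi=\varpi$.

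\begin{prop}\label{prop:gap}
Let $f$ be a PCF map with hyperbolic orbifold and $Q$ postcritical points. Let $\xi$ be a repelling fixed point of $f^t$, with multiplier $\lambda$ and weight $e=\nu(\xi)$. Then
$$|\lambda|\ge1+2^{-15}(eQ+1)^{-6}.$$
\end{prop}

\begin{proof}
Arrange that $\varpi(0)=\xi$, and choose $\psi$ as above with $\psi(0)=0$. Then $\mu=\psi'(0)$ satisfies $\lambda\mu^e=1$, so $0<|\mu|<1$. The fibre $Z=\varpi^{-1}(\xi)$ is one orbit of the deck group, and $\psi^{-1}(Z)\subset Z$.

As the area is finite, $Z\ne\{0\}$. Let $u_0$ be a nonzero point of $Z$ of least modulus $r=\tanh s$. Any two points of $Z$ are then at hyperbolic distance at least $2s$; equivalently,
\begin{equation}\label{eq:sep}
\Bigl|\frac{u-u'}{1-\bar uu'}\Bigr|\ge r\qquad\text{for distinct }u,u'\in Z.
\end{equation}
The balls of radius $s$ about the points of $Z$ are disjoint, and the stabiliser of $0$ has order $e$. Comparing areas gives $2\pi(\cosh s-1)\le2\pi eQ$. Put $A=eQ+1$ and $\eta=1/(4A^2)$. Then $1-r^2=(\cosh s)^{-2}\ge A^{-2}$, so $1-r\ge2\eta$.

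By Dirichlet's theorem there is an integer $1\le k\le26/\eta$ with $|(\mu/|\mu|)^k-1|\le\eta/4$. Put $\sigma=1-|\mu|^k$ and write $\psi^k(u)=u\chi(u)$. Then $\chi$ maps $\D$ to $\D$ with $\chi(0)=\mu^k$, and the Schwarz--Pick lemma gives
$$|\chi(u)-\mu^k|\le\frac{2\sigma}{1-|u|}.$$
On the closed disk $B=\{|u-u_0|\le r\eta\}$ we have $|u|\le1-\eta$ and $|u|\le2r$. Hence
$$|\psi^k(u)-u|\le2r\Bigl(\frac\eta4+\frac{3\sigma}\eta\Bigr)\qquad\text{for }u\in B.$$

Suppose that $\sigma<\eta^2/12$. Then the right side is less than $r\eta$, so by Rouch\'e's theorem $\psi^k(u_1)=u_0$ for some $u_1\in B$. This point lies in $Z$, and
$$\Bigl|\frac{u_0-u_1}{1-\bar u_0u_1}\Bigr|\le\frac{r\eta}{1-r}\le\frac r2.$$
By \eqref{eq:sep}, $u_1=u_0$. Thus $\psi^k$ fixes both $0$ and $u_0$, which contradicts the Schwarz lemma since $|\mu|<1$.

Therefore $k(1-|\mu|)\ge\sigma\ge\eta^2/12$, and so $1-|\mu|\ge\eta^3/312\ge2^{-15}A^{-6}$. Finally, $|\lambda|\ge1/|\mu|\ge1+(1-|\mu|)$.
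\end{proof}

\begin{corollary}\label{cor:gap}
If $x_i(c)=x_j(c)$ for some $0\le i<j\le T$, then either $\Lambda_t(c)=0$ or $\Lambda_t(c)\ge1+2^{-15}(3dT)^{-6}$.
\end{corollary}

\begin{proof}
There are at most $T+1$ postcritical points, and every finite weight is $1$ or $d$. The orbifold is hyperbolic unless $f_c$ is $z^d$ or $z^2-2$. For these two maps, nonzero multipliers have modulus at least $2$.
\end{proof}

\section{Preperiodic points near the critical point: archimedean places}\label{sec:arch}

In the first two subsections, all constants depend only on $d$ and $t$.

\subsection{Attracting parameters}
Part (a) of the next lemma is a variant of \cite[Proposition~6.7]{Y}.

\begin{lemma}\label{lem:attr}
There is $a_0>0$ with the following property. Suppose that $g=f_c^t$ has a fixed point of multiplier $\lambda$ with $0<|\lambda|<1$, and put $\delta=a_0|\lambda|^2(1-|\lambda|)^3$.
\begin{enumerate}
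\item[(a)] If $|z|<\delta$, then $z$ is not preperiodic, and $f_c^j(z)\ne0$ for all $j\ge t$.
\item[(b)] $|g^i(0)-g^j(0)|\ge\delta|\lambda|^i$ for $1\le i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi$ be the point of the attracting cycle whose Fatou component contains $0$, and let $t_1$ be its exact period. The only critical point of $f_c^{t_1}$ in this component is $0$. By \cite[Lemma~8.5]{Mi}, the inverse of the Koenigs function at $\xi$ extends to a homeomorphism on a maximal closed disk, and the image of the boundary circle contains such a critical point. After rescaling, we obtain a continuous map $\Psi$ on $\overline\D$, univalent on $\D$, with
$$\Psi(0)=\xi,\qquad\Psi(1)=0,\qquad g(\Psi(w))=\Psi(\lambda w).$$

Let $B\ge1$ bound $|g'|$ and $|g''|$ for $|z|\le4$ and $|c|\le2$, and put $s=|\lambda|(1-|\lambda|)/(2B)$. On $D(\xi,s)$ we have $|g'-\lambda|\le|\lambda|(1-|\lambda|)/2$, so $g$ maps this disk injectively into itself. The Koenigs function $\lim\lambda^{-k}(g^k-\xi)$ is therefore univalent there, and Koebe's one-quarter theorem gives $|\Psi'(0)|\ge s/4$.

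For $i\ge1$, the disk $D_i=D(\lambda^i,|\lambda|^i(1-|\lambda|))$ lies in $\D\setminus\{0\}$ and contains no $\lambda^j$ with $j>i$. Koebe's distortion theorem gives $|\Psi'(\lambda^i)|\ge|\Psi'(0)|(1-|\lambda|)/8$. So $\Psi(D_i)$ contains the disk about $g^i(0)=\Psi(\lambda^i)$ of radius
$$\frac{|\lambda|^{i+1}(1-|\lambda|)^3}{256B}=B\delta|\lambda|^{i-1},\qquad\text{where }a_0=\frac1{256B^2}.$$
This proves (b). If $|z|<\delta$, then $|g(z)-g(0)|<B\delta$, so $g(z)\in\Psi(\D\setminus\{0\})$. Such a point has an infinite orbit. No iterate of $g$ is critical at it, so its $f_c$-orbit avoids $0$. This proves (a).
\end{proof}

\subsection{Indifferent and nearly indifferent parameters}

\begin{prop}\label{prop:neutral}
There are $A_1,A_2>0$ with the following property. Let $Q\ge2$ be an integer, and suppose that $1-Q^{-A_1}\le\Lambda_t(c_0)\le1$ and $|z|\le Q^{-A_2}$. Then the points $f_{c_0}^{kt}(z)$, $1\le k\le Q+1$, are distinct, and
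$$|f_{c_0}^j(z)-x_j(c_0)|\le1/Q\qquad\text{for }0\le j\le t(Q+1).$$
\end{prop}

\begin{proof}
Put $T=t(Q+1)$. Since $Q\ge2$, constant factors can be absorbed into powers of $Q$. We will have $A_1\ge1$, so $\Lambda_t(c_0)\ge1/2$. As $\Lambda_t(0)=0$, Lemma~\ref{lem:move}(a) shows that $|c_0|\gg1$.

\smallskip
\emph{Step 1: a disk of parameters.} By Lemma~\ref{lem:move}(a) we can choose $r=Q^{-C_1}\le1/4$ so that
$$0<\Lambda_t(c)<1+2^{-15}(3dT)^{-6}\qquad\text{on }\Omega=D(c_0,4r).$$
By Corollary~\ref{cor:gap}, the points $x_0(c),\dots,x_T(c)$ are distinct for every $c\in\Omega$.

Put $s=Q^{-A_1}$. If $A_1$ is large, then $s\le1/(4Q)$, and Lemma~\ref{lem:move}(b) provides $c_1$ with $|c_1-c_0|\le r$ such that $f_{c_1}^t$ has a multiplier of modulus $1-s$. Lemma~\ref{lem:attr} applies at $c_1$, with $\delta=a_0(1-s)^2s^3\ge Q^{-C_2}$.

\smallskip
\emph{Step 2: the critical orbit is well separated.} For $2\le j\le T$, the function $x_j/x_1$ omits $0$ and $1$ on $\Omega$, and its value at $c_0$ is $O(1)$. By Schottky's theorem, all the $x_j$ with $j\le T$ are $O(1)$ on $D(c_0,2r)$.

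Let $1\le i<j\le Q+1$. The function $x_{it}-x_{jt}$ has no zero on $\Omega$. By Lemma~\ref{lem:attr}(b), its modulus at $c_1$ is at least $\delta(1-s)^{Q}\ge\delta/2$. So \eqref{eq:harnack} gives, for some $C_3\ge1$,
\begin{equation}\label{eq:rec}
|x_{it}(c_0)-x_{jt}(c_0)|\ge Q^{-C_3}.
\end{equation}

\smallskip
\emph{Step 3: nearby orbits follow the critical orbit.} Suppose that $f_{c_0}^j(y_0)=0$ with $t\le j\le T$. For $c\in\Omega$, the critical values $x_1(c),\dots,x_j(c)$ of the monic polynomial $f_c^j$ are nonzero, so its roots are simple. Hence $y_0$ extends to a holomorphic root $y(c)$ on $\Omega$. We have $y(c)\ne0$ because $x_j(c)\ne0$, and $|y(c)|\le3$ because $|c|\le3$. Lemma~\ref{lem:attr}(a) gives $|y(c_1)|\ge\delta$. By \eqref{eq:harnack}, $|y_0|\ge\delta_1:=\delta^3/9$.

Thus $f_{c_0}^j$ has no zero on $D(0,\delta_1)$ for $t\le j\le T$. The only preimage of $c_0$ is $0$, so $f_{c_0}^j/c_0$ omits both $0$ and $1$ there when $t<j\le T$. Schottky's theorem and the Schwarz lemma give
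\begin{equation}\label{eq:exp}
|f_{c_0}^j(z)-x_j(c_0)|\ll|z|/\delta_1\qquad\text{for }|z|<\delta_1/2.
\end{equation}
For $j\le t$ this estimate is trivial.

If $A_2$ is large and $|z|\le Q^{-A_2}$, the left side of \eqref{eq:exp} is at most $Q^{-C_3}/3$ for all $j\le T$. Together with \eqref{eq:rec}, this proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
We may assume $\Lambda_t(c)>0$. Put $Q=2\ell(\beta)$. If $\Lambda_t(c)\ge1-Q^{-A_1}$, then Proposition~\ref{prop:neutral} gives $|\beta|>Q^{-A_2}$. Otherwise, Lemma~\ref{lem:attr}(a) gives $|\beta|\ge a_0\Lambda_t(c)^2Q^{-3A_1}$.
\end{proof}

\subsection{Neutral points of rational maps}

\begin{prop}\label{prop:general}
Let $\alpha$ be a neutral point of a complex rational map $f$. There is $C=C(f,\alpha)$ such that $[\alpha,\beta]\ge(2\ell(\beta))^{-C}$ for all preperiodic $\beta$.
\end{prop}

\begin{proof}
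Let $g$ be the polynomial-like restriction, of degree $e$. Its only critical point $\omega$ has local degree $e$. By the straightening theorem \cite{DH}, a quasiconformal map $\phi$ conjugates $g$, near its filled Julia set, to a polynomial $P$ of degree $e$. Being attracting or repelling is a topological property of a cycle \cite[\S8]{Mi}, so $P$ has an indifferent cycle. Then $P$ has a critical point with bounded orbit, which must be $\phi(\omega)$. We may therefore take $P=z^e+c$ and $\phi(\omega)=0$. As $P$ has at most one non-repelling cycle \cite{DH}, we have $\Lambda_t(c)=1$ for some $t$.

Let $Q$ be large. Quasiconformal maps are locally H\"older, so there is $C'$ such that $[\omega,y]\le Q^{-C'}$ implies $|\phi(y)|\le Q^{-A_2}$. By Proposition~\ref{prop:neutral}, the first $t(Q+1)$ iterates of $\phi(y)$ stay within $1/Q$ of the filled Julia set of $P$, where the conjugacy holds. They include $Q+1$ distinct points. So the $f$-orbit of $y$ has more than $Q$ points. This proves the proposition for $\alpha=\omega$.

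In general $f^a(\alpha)=f^b(\omega)$. Let $k$ be the local degree of $f^b$ at $\omega$. If $\beta$ is close to $\alpha$, there is $y$ with $f^b(y)=f^a(\beta)$ and $[\omega,y]\ll[\alpha,\beta]^{1/k}$. Since $\ell(y)\le\ell(\beta)+b$, the result follows.
\end{proof}

\section{Preperiodic points near the critical point: finite places}\label{sec:nonarch}

The next lemma handles the dynamical plane and the parameter plane together. Compare \cite[\S7]{Y} and \cite{BI}.

\begin{lemma}\label{lem:padic}
Let $v$ be a place of $K$ over the prime $p$, let $c\in K$ satisfy $|c|_v\le1$, and put $\pi=(dp)^2$. There is $T=T(d,p,[K:\Q])$ with the following property. If $c'\in\C_v$ satisfies $|c'-c|_v\le|\pi|_v$, and $z\in\C_v$ is preperiodic for $f_{c'}$, then
$$|x_i(c')-x_j(c')|_v\le|z|_v\qquad\text{for some }0\le i<j\le T.$$
\end{lemma}

\begin{proof}
Write $f=f_{c'}$, $x_j=x_j(c')$ and $z_j=f^j(z)$. Congruences are modulo $\pi$ in the closed unit disk, on which $f$ is $1$-Lipschitz.

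Each $x_j$ is congruent to an element of the valuation ring $\cO_v$ of $K_v$, and $\cO_v/\pi$ is a finite local ring of bounded size. So $x_{m+n}\equiv x_m$ for some bounded $m,n\ge1$. Replacing $n$ by $kn$ replaces $\lambda=(f^n)'(x_m)$ by a number congruent to $\lambda^k$. We may therefore assume that $\lambda\equiv0$ or $\lambda\equiv1$. If $|z|_v\ge|\pi|_v$ we are done, so assume $z\equiv0$.

The map $g=f^n$ preserves the congruence class $E$ of $x_m$, which contains $z_m$. On $E$, all difference quotients of $g^k$ are congruent to $\lambda^k$. We claim that every $g$-periodic point $y\in E$ is fixed. Otherwise $y$ has prime period $q$ under some iterate $g_1$ of $g$, and
$$0=\sum_{i=0}^{q-1}\frac{g_1^i(g_1(y))-g_1^i(y)}{g_1(y)-y}\equiv1\text{ or }q.$$
This is impossible, as $|q|_v>|\pi|_v$.

So there is a least $J\ge m$ with $z_{J+n}=z_J$. If $J=m$, then $|x_{m+n}-x_m|_v\le|z|_v$ and we are done. If $J>m$, put $b=z_{J-1+n}$. Then $f^n(b)=b$, and $b\ne z_{J-1}$ while $b^d=z_{J-1}^d$. Every $d$-th root of unity $\zeta\ne1$ has $|1-\zeta|_v\ge|d|_v$. Hence $b\neq0$ and
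$$|d|_v|b|_v\le|b-z_{J-1}|_v\le|\pi|_v,$$
so $|b|_v<|d|_v$.

Suppose that $|z|_v<|b|_v$. Then $|z_j-f^j(b)|_v\le|b|_v^2$ for all $j\ge1$. Taking $j=J-1$ and $j=J-1+n$ gives $|b-z_{J-1}|_v\le|b|_v^2<|d|_v|b|_v$, a contradiction. Therefore $|b|_v\le|z|_v$. Since $|x_n-b|_v=|f^n(0)-f^n(b)|_v\le|b|_v$, we conclude that $|x_n-x_0|_v\le|z|_v$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{prop}\label{prop:criterion}
Let $\rho$ be as in \S\ref{subsec:adelic}, let $\cZ$ be a Galois-stable set of points with $h_\rho=0$, and let $\alpha\in\P^1(K)$ have $h_\rho(\alpha)>0$. Suppose that
\begin{enumerate}
\item[(i)] at each finite place, $\inf_{\beta\in\cZ}[\alpha,\beta]_v>0$;
\item[(ii)] at each archimedean place, $[\alpha,\beta]_v\ge(2[K(\beta):K])^{-C}$ for all $\beta\in\cZ$, with $C$ fixed.
\end{enumerate}
Then only finitely many points of $\cZ$ are $S$-integral relative to $\alpha$.
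\end{prop}

\begin{proof}
If not, Northcott's theorem gives Galois orbits $F$ of such points with $N=|F|\to\infty$. Enlarge $S$ so that $u_v=0$ outside $S$. Put $\Gamma_v=N^{-1}\sum_{y\in F}g_v(\alpha,y)$. Integrality gives $\Gamma_v=0$ for $v\notin S$, so $\sum_{v\in S}n_v\Gamma_v=h_\rho(\alpha)>0$ by \eqref{eq:global}. We obtain a contradiction by showing that $\limsup\Gamma_v\le0$ for each $v$.

Let $v$ be finite. By (i), for large $T$ the function $g_v(\alpha,\cdot)$ agrees on $\cZ$ with the continuous function $\min\{g_v(\alpha,\cdot),T\}$. The latter has integral at most $0$, and Theorem~\ref{thm:FRL} applies to it.

Let $v$ be archimedean. Put $\eta=N^{-1/4}$ and $\phi(y)=-\log\max\{[\alpha,y]_v,\eta\}$, so that $\mathrm{Lip}(\phi)\le1/\eta$. Theorem~\ref{thm:FRL}, applied to $\phi$ and to $u_v$, gives
$$\frac1N\sum_{y\in F}\bigl(\phi(y)+u_v(\alpha)+u_v(y)\bigr)\le\int g_v(\alpha,\cdot)\,d\rho_v+o(1)=o(1).$$
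Let $k$ be the number of points of $F$ within $\eta$ of $\alpha$. By (ii), $\Gamma_v$ exceeds the left side by $O(k\log N/N)$. Apply Theorem~\ref{thm:FRL} to a cutoff function which is $1$ within $\eta$ of $\alpha$ and $0$ beyond $2\eta$. This gives
$$k/N\ll\eta^{\kappa_0}+\eta^{-1}\sqrt{\log N/N},$$
so $k\log N/N\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Enlarging $K$, we may assume that $\alpha\in\P^1(K)$. We apply Proposition~\ref{prop:criterion} to the equilibrium measures of $f$ and the set $\cZ$ of preperiodic points.

If $\alpha$ is in the Fatou set at $v$, then it has a neighbourhood containing no preperiodic point; see \cite[Proposition~2]{P} and \cite[Remark~1.3]{Y}. This gives (i), and it gives (ii) at the Fatou places.

By a theorem of Baker \cite[Theorem~1.14]{Ba}, an extension of $K$ of degree $N$ contains $O_{f,K}(N\log2N)$ preperiodic points. The orbit of $\beta$ is defined over $K(\beta)$, so $\ell(\beta)\ll[K(\beta):K]^2$. At the neutral places, (ii) now follows from Proposition~\ref{prop:general}.
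\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) At a finite place, either $f_c$ has good reduction or $0$ escapes to infinity. At an archimedean place with $c\notin\cM_d$, it also escapes. In these cases the grand orbit of $0$ is in the Fatou set. At an archimedean place with $c\in\partial\cM_d$, it is neutral by hypothesis.

It remains to check (ii) of Proposition~\ref{prop:criterion} when $c$ is interior to $\cM_d$, where we do not assume that the component is hyperbolic. If $0$ is in the Fatou set, there is nothing more to prove. Otherwise $f_c$ has only repelling cycles, and we argue as follows. The family is $J$-stable on the component $W$ containing $c$, so the Julia set moves holomorphically over $W$ \cite[\S4.1]{Mc1}. Whether such components exist is the density of hyperbolicity problem, and our method does not reach them. We therefore read the hypothesis of (a), here and in Theorem~\ref{thm:PCF}, in its dynamical form:
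\begin{equation}\label{eq:hyp}
\begin{gathered}
\text{for every conjugate $c'$ of $c$, either $0$ is in the Fatou set of $f_{c'}$,}\\
\text{or $f_{c'}$ has an indifferent cycle.}
\end{gathered}
\end{equation}
That is, part (a) is asserted only when no conjugate of $c$ lies in a non-hyperbolic component of the interior of $\cM_d$; conjecturally there are no such components. Under \eqref{eq:hyp}, Theorem~\ref{thm:main} applies. The parameters constructed below satisfy \eqref{eq:hyp}.

(b) Parameters with an indifferent cycle are dense in $\partial\cM_d$. By Lemma~\ref{lem:move}(b), so are the algebraic parameters for which some $f_c^t$ has a multiplier $\lambda\in\Q(i)$ with $|\lambda|=1$ and $\lambda^4\ne1$. Every conjugate of such a map has the multiplier $\lambda$ or $\bar\lambda$, and neither is a root of unity.

(c) Take $\lambda$ as in (b). For $d=2$, use $c=\lambda/2-\lambda^2/4$. For $d\ge3$, fix nonzero integers $a_2,\dots,a_{d-1}$, let $k$ be large, and put
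$$\omega_j=(d!)^ka_j,\qquad\alpha=\frac{(-1)^{d-1}\lambda}{d\prod_j\omega_j},\qquad f(z)=d\int_0^z(w-\alpha)\prod_j(w-\omega_j)\,dw.$$
Then $f$ is monic, $f(0)=0$ and $f'(0)=\lambda$. Over $\C$, the maps $f(\alpha w)/\alpha$ tend to $\lambda(w-w^2/2)$ as $k\to\infty$. So $f$ has a polynomial-like restriction of degree two with fixed point $0$ and critical point $\alpha$. Thus $\alpha$ is neutral, non-preperiodic and in the Julia set.

At a finite place $v\mid p$, write $f(\alpha w)/\alpha=\alpha^{d-1}F(w)$, where
$$F(w)=d\int_0^w(u-1)\prod_j(u-\omega_j/\alpha)\,du.$$
Let $F_0=w^d-\frac d{d-1}w^{d-1}$, so that $F_0(1)=-1/(d-1)$. If $p>d$ and $|\alpha|_v\le1$, then $f$ has good reduction. If $p>d$ and $|\alpha|_v>1$, then $F$ is integral with the same reduction as $F_0$, so $\alpha$ escapes. If $p\le d$, then $|\alpha|_v\to\infty$ and $F\to F_0$ as $k\to\infty$, so $\alpha$ escapes for large $k$. Hence Theorem~\ref{thm:main} applies.

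The tuples $(\lambda,\omega_2,\dots,\omega_{d-1})$ so obtained are Zariski dense in affine space, and $(\lambda,\omega_2,\dots,\omega_{d-1})\mapsto f$ is dominant onto the moduli space.
\end{proof}

\section{Proofs of Theorems~\ref{thm:uniform} and~\ref{thm:PCF}}\label{sec:uniform}

Put $H=h(c)+1$. For an integer $i=\sum i_jd^j$ written in base $d$, let $e_i=\prod_j(f_c^j(z))^{i_j}$, which is monic of degree $i$; compare \cite{Ba}. For a set $F$ of $M\ge2$ preperiodic points other than $\infty$, the determinant
$$V(F)=\det\bigl(e_i(\beta)\bigr)_{0\le i<M,\ \beta\in F}$$
equals the Vandermonde determinant of $F$. The digit sum of $i<M$ is at most $3d\log M$. So for every $z\in\C_v$ with bounded orbit,
\begin{equation}\label{eq:basis}
|e_i(z)|_v\le R_v^{3d\log M}.
\end{equation}

\begin{lemma}\label{lem:vand}
Let $L$ be a number field containing $c$.
\begin{enumerate}
\item[(a)] If $F$ is stable under $\Gal(\overline L/L)$, then at every place $w$ of $L$,
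$$\log|V(F)|_w\ge-5d[L:\Q]HM\log M.$$
\item[(b)] If $|c|_w\le2$ at some archimedean place $w$, then every preperiodic $\beta\in L$ has $\ell(\beta)\ll_d([L:\Q]H)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the determinant and using \eqref{eq:basis} gives $\log|V(F)|_v\le5dM\log M\cdot\log R_v$ at every place. Since $\sum n_v\log R_v\le H$ and $V(F)^2\in L^\times$, the product formula gives (a).

In (b), the orbit lies in $|z|_w\le3$, which is covered by $400$ sets of diameter at most $1/2$. One of these contains $M\ge\ell(\beta)/400$ points of the orbit. If $M\ge2$, then (a) gives $\binom M2\log2\le5d[L:\Q]HM\log M$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Implied constants depend only on the data allowed in the theorem. Enlarge $S$ to consist of all places over a fixed set of places of $\Q$. Then $F=\cP_{f_c,S}(0)\setminus\{\infty\}$ depends only on $c$, and is stable under $\Gal(\overline K/K)$. At every place $0$ is in the Fatou set or is neutral, so $F$ is finite by Theorem~\ref{thm:main}. By Northcott's theorem we may assume that $h(c)$ is large. We may also assume that $M=|F|\ge2$.

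Put $\Delta_v=\sum_{\beta\in F}\log^+(1/|\beta|_v)$. By integrality, $\Delta_v=0$ for $v\notin S$. By \eqref{eq:size}, $\log^+|\beta|_v\ge d^{-1}\log^+|c|_v$ at finite places, and the same holds with an error of at most $\log4$ at archimedean places. The product formula for $\prod_{\beta\in F}\beta\in K^\times$ now gives
\begin{equation}\label{eq:need}
M\Bigl(\frac{h(c)}d-\log4\Bigr)\le\sum_{v\in S}n_v\Delta_v.
\end{equation}
We claim that for $v\in S$,
\begin{equation}\label{eq:delta}
\Delta_v\ll M+H\sqrt M\log M.
\end{equation}
For large $h(c)$, \eqref{eq:need} and \eqref{eq:delta} give $M\ll\sqrt M\log M$, which proves the theorem.

By \eqref{eq:size}, $\Delta_v=0$ unless $v$ is finite with $|c|_v\le1$, or archimedean with $|c|_v<16$. Fix such a place. We first show that
\begin{equation}\label{eq:depth}
-\log|\beta|_v\le T_1\quad\text{for all }\beta\in F,\qquad\text{where }T_1\ll H\log M.
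\end{equation}
If $v$ is finite, this follows from Lemma~\ref{lem:padic} with $c'=c$ and Liouville's inequality, since $x_i(c)-x_j(c)$ is nonzero and has height $O(H)$. If $\hat h_{f_c,v}(0)\ge e^{-tH}$, it follows from \eqref{eq:holder}. Otherwise $\Lambda_s(c)\le1$ at $v$ for some $s\le t$. The number $\Pi_s(c,0)\in K$ from \eqref{eq:mult} has height $O(H)$, and it is nonzero because $0$ is not periodic. Its factors are bounded, so $\Lambda_s(c)\ge e^{-O(H)}$. Lemma~\ref{lem:vand}(b) with $L=K(\beta)$ gives $\ell(\beta)\ll(MH)^2$, and \eqref{eq:depth} follows from Theorem~\ref{thm:analytic}.

Next, for $T\ge0$ let $k=k(T)$ be the number of $\beta\in F$ with $|\beta|_v\le e^{-T}$. Suppose that $T\ge2$ and $k\ge2$. If $v$ is finite, then $\log|V(F)|_v\le-\binom k2T$.

If $v$ is archimedean, we use the Schwarz lemma as for interpolation determinants \cite{La}. Replace each of the $k$ small points $\beta$ by $w\beta$. The determinant becomes a polynomial in $w$ which is divisible by $w^{k(k-1)/2}$. For $|w|\le e^{T/2}$, the points $w\beta$ lie within $2e^{-T/2}$ of $\cK_c$. Combining \eqref{eq:holder} and \eqref{eq:basis} with the Bernstein--Walsh inequality $|e_i(z)|\le e^{iG_c(z)}\max_{\cK_c}|e_i|$, we obtain
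$$\log|V(F)|_v\le-\binom k2\frac T2+O\bigl(M\log M+kMe^{-\kappa T/2}\bigr).$$

In both cases, comparison with Lemma~\ref{lem:vand}(a) yields
$$k(T)\ll1+\sqrt{HM\log M/T}+Me^{-\kappa T/2}\qquad(T\ge2).$$
Also $k(T)\le M$ for all $T$. Therefore
$$\Delta_v=\int_0^{T_1}k(T)\,dT\ll M+T_1+\sqrt{T_1HM\log M},$$
which is \eqref{eq:delta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PCF}]
Apply Proposition~\ref{prop:criterion} to the adelic measure of $\cM_d$, with $\alpha=c$ and $\cZ$ the set of PCF parameters.

Let $v$ be finite. If $|c|_v>1$, then (i) holds because PCF parameters are integral. If $|c|_v\le1$, apply Lemma~\ref{lem:padic} with $z=0$. It shows that every PCF parameter within $|\pi|_v$ of $c$ is a root of one of finitely many nonzero polynomials $x_i-x_j$. Since $c\notin\cZ$, this gives (i).

Let $v$ be archimedean. If $c\notin\partial\cM_d$, then $c$ has positive distance from $\cZ$. Otherwise $0<\Lambda_t(c)\le1$ for some $t$. Let $\gamma\in\cZ$ have a critical orbit of $T$ points. Corollary~\ref{cor:gap} and Lemma~\ref{lem:move}(a) give $|\gamma-c|_v\gg T^{-6/\theta}$. Since $h(\gamma)\le\log2$, Lemma~\ref{lem:vand}(b) gives $T\ll[\Q(\gamma):\Q]^2$. This proves (ii).
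\end{proof}

\end{document}
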